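\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand\cF{\mathcal{F}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Irrationality of generalized $q$-logarithm]{A short proof of the irrationality of~generalized $q$-logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Zudilin asserts that the number
$$
\ell_p(x,z)=x\sum_{n=1}^\infty\frac{z^n}{p^n-x}
$$
is irrational whenever $p$ is an integer, $|p|>1$, and $x,z$ are nonzero rationals for which the series is defined and converges.
We give a short self-contained proof. It needs a single Pad\'e approximation, found by counting unknowns,
and a descent driven by a first-order $q$-difference operator.
The same argument applies to a three-parameter $q$-hypergeometric series.
\end{abstract}

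\maketitle

\section{Historical notes}
\label{s1}

In 1948, P.~Erd\H os \cite{Er48} examined the base $p$ digits of Lambert's series $\sum_{n\ge1}1/(p^n-1)$
and concluded that its sum is irrational for every integer $p>1$.
Four decades passed before the conclusion was extended to the $q$-logarithm
$$
\sum_{n=1}^\infty\frac{z^n}{p^n-1}, \qquad p=1/q,
$$
at nonzero rational points~$z$. P.~Borwein \cite{Bo91,Bo92} achieved this with the help of explicit Pad\'e approximations.
The result is also a consequence of a general theorem of J.-P.~B\'ezivin \cite{Be88}, as was noticed in~\cite{BV94}.

Adding a second parameter leads to the function
\begin{equation}
\ell_p(x,z)=x\sum_{n=1}^\infty\frac{z^n}{p^n-x},
\label{ell}
\end{equation}
which proved more resistant. P.~Bundschuh and W.~Zudilin \cite{BZ08} wrote down Pad\'e-type approximations to it.
For general $x$ and $z$, however, clearing the denominators uses up all the smallness of the remainders,
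and the arithmetic results of \cite{BZ08} require a multiplicative relation between $x$, $z$ and~$p$.
Cases of this special kind are also treated, with irrationality measures, by J.~Coussement and C.~Smet \cite{CS09}
and recently by J.~Koizumi and A.~Yokoi~\cite{KY26}.

The general case was settled by Zudilin \cite{Zu16} in 2016, and his proof is the only one known to us.
It takes the explicit approximations from \cite{BZ08}, arranges them in Hankel determinants,
bounds the $q$-order of the determinants, turns that bound into an analytic estimate by the technique of \cite{KRVZ09},
and obtains nonvanishing from Kronecker's rationality criterion.
A variant without determinants is sketched in \cite[Section~4]{Zu16};
it relies on the same explicit approximations and leaves the nonvanishing as an assumption.

\section{Principal results}
\label{s2}

The purpose of this note is a direct proof of Zudilin's theorem.

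\begin{theorem}[{\cite[Theorem~1]{Zu16}}]
\label{th1}
Let $p$ be an integer with $|p|>1$. Let $x$ and $z$ be nonzero rational numbers with $x\notin\{p,p^2,p^3,\dots\}$ and $|z|<|p|$.
Then $\ell_p(x,z)$ is irrational.
\end{theorem}

None of the five steps listed above is needed, nor is any hypergeometric identity.
Apart from linear algebra, we use only the maximum principle and the identity theorem for analytic functions.
If $\ell_p(x,z)$ were rational, the function $t\mapsto\ell_p(xt,z)$ would take rational values at the points $t=p^{-n}$,
with denominators $C^n\prod_{j=1}^n(p^j-x)$.
One Pad\'e approximation replaces the constant $C$ by an arbitrarily small one (Section~\ref{s3}).
After that, a difference operator halves the size of the function while keeping both its arithmetic and its first pole,
and this cannot go on forever (Section~\ref{s4}).

The ingredients have their own history.
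Evaluating Pad\'e approximations at the points $x/p^n$ is Borwein's idea \cite{Bo91}.
Non-explicit approximations go back to Thue and Siegel; see \cite{AKV01} for their use with $q$-series.
Difference operators are applied to the tails of $q$-series in \cite{KRVZ09,Ro10,Zu16},
and I.~Rochev \cite{Ro10} derives nonvanishing from an inspection of extreme poles.
Our descent is modelled on the theorems of G.~P\'olya \cite{Po15} and A.\,O.~Gel'fond \cite{Ge33} about integer-valued entire functions,
where high-order differences vanish because they are small integers.
What we add is the choice of the operator and the observation that one fixed approximation suffices to make it a contraction.
Because the approximation is fixed, its coefficients never have to be computed or estimated.

As a by-product, the two lemmas behind Theorem~\ref{th1} apply to the series
$$
\cF_p(a,b,z)=\sum_{n=0}^\infty(-pz)^n\prod_{k=1}^n\frac{p^k-1}{(p^k-a)(p^k-b)}.
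$$
Zudilin \cite[Theorem~2]{Zu16} treats it for $z=ab$, where it reduces to \eqref{ell},
and points out in \cite[Section~6]{Zu16} that a method for generic parameters is lacking.

\begin{theorem}
\label{th2}
Let $p$ be an integer with $|p|>1$. Let $a,b,z$ be rational numbers with $a,b\notin\{p,p^2,p^3,\dots\}$
and $z\notin\{0,ab,pab,p^2ab,\dots\}$. Then $\cF_p(a,b,z)$ is irrational.
\end{theorem}

This is proved in Section~\ref{s5} and plays no role in the proof of Theorem~\ref{th1}.

\medskip
From now on, $p$ and $x$ are as in Theorem~\ref{th1}, and we write
$$
q=\frac1p, \qquad d_n=\prod_{j=1}^n(p^j-x)\ne0.
$$

\section{A single Pad\'e approximation}
\label{s3}

\begin{lemma}
\label{lem1}
Let $f$ be holomorphic at the origin, with rational Taylor coefficients, and let $s$ be a positive integer.
Then there are polynomials $A\ne0$ and $B$ with integer coefficients such that
\begin{equation}
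g(t)=t^{-s}\bigl(A(1/t)f(t)-B(1/t)\bigr)
\label{g}
\end{equation}
is holomorphic at the origin.
\end{lemma}

\begin{proof}
We look for $A$ of degree less than $s$ such that $t,t^2,\dots,t^{s-1}$ are absent from the Laurent series of $A(1/t)f(t)$.
These are $s-1$ homogeneous linear equations over $\mathbb Q$ in $s$ unknowns, so they have a nonzero rational solution.
Let $B(1/t)$ collect the terms of the Laurent series with nonpositive exponents,
and multiply $A$ and $B$ by a common denominator of their coefficients.
\end{proof}

Suppose now that $f$ is also defined at the points $q^n$ and that, for some positive integer~$C$,
\begin{equation}
Cx\in\mathbb Z \quad\text{and}\quad C^nd_nf(q^n)\in\mathbb Z \quad\text{for all $n\ge1$}.
\label{intf}
\end{equation}
Then $C^nd_n\in\mathbb Z$. With $\eps=Cq^s$, the function \eqref{g} therefore satisfies
\begin{equation}
\eps^nd_ng(q^n)=A(p^n)\cdot C^nd_nf(q^n)-B(p^n)\cdot C^nd_n\in\mathbb Z \quad\text{for all $n\ge1$}.
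\label{intg}
\end{equation}
The gain is that $\eps$ can be made as small as we please by the choice of~$s$.

\section{Descent}
\label{s4}

Given a positive integer $C$ and a radius $r>0$, fix a positive integer $s$ so large that $\eps=Cq^s$ satisfies
\begin{equation}
|\eps|\biggl(\frac{2|p|}r+|x|\biggr)\le\frac12.
\label{small}
\end{equation}
In particular $|q^s|\le|\eps|<r$, so the points $q^n$ with $n\ge s$ lie in the disc $|t|\le r$.
For a function $g$ holomorphic on this closed disc, put
$$
u_n(g)=\eps^nd_ng(q^n) \qquad\text{and}\qquad
\Delta g(t)=\eps\,\frac{pg(t)-(p-xt)g(qt)}t.
$$
The numerator vanishes at $t=0$, so $\Delta g$ is holomorphic on the same disc.

\begin{lemma}
\label{lem2}
If $g$ is holomorphic on $|t|\le r$ and $u_n(g)\in\mathbb Z$ for all $n\ge s$, then $\Delta^kg$ vanishes identically for some~$k$.
\end{lemma}

\begin{proof}
Write $g_k=\Delta^kg$. Substituting $t=q^n$ in the definition of $\Delta$ and using $d_{n+1}=(p^{n+1}-x)d_n$, we get
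\begin{equation}
u_n(g_{k+1})=\eps p^{n+1}u_n(g_k)-u_{n+1}(g_k).
\label{rec}
\end{equation}
For $n\ge s$ the factor $\eps p^{n+1}=Cp^{n+1-s}$ is an integer.
By induction on $k$, we have $u_n(g_k)\in\mathbb Z$ for all $n\ge s$ and $k\ge0$.

Let $\|\cdot\|$ denote the maximum modulus on the disc. It is attained on the circle $|t|=r$, hence by \eqref{small}
$$
\|g_{k+1}\|\le|\eps|\,\frac{|p|+(|p|+|x|r)}r\,\|g_k\|\le\frac12\|g_k\|.
$$
Thus the integers $u_s(g_k)=\eps^sd_sg_k(q^s)$ tend to $0$ as $k\to\infty$, and there is $K$ such that $u_s(g_k)=0$ for all $k\ge K$.

If, for some $n\ge s$, we have $u_n(g_k)=0$ for all $k\ge K$, then \eqref{rec} gives the same for $n+1$.
Consequently $g_K(q^n)=0$ for all $n\ge s$. These zeros accumulate at the origin, so $g_K=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th1}}]
Consider
$$
f(t)=\ell_p(xt,z)=\sum_{k=1}^\infty\frac{xtz^k}{p^k-xt}.
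$$
Since $0<|z|<|p|$, this function is meromorphic in $\mathbb C$, with a pole at each of the points $p^k/x$, $k\ge1$, and nowhere else.
Its Taylor coefficients are rational, because for $|xt|<|p|$
$$
f(t)=\sum_{k,m\ge1}z^k(q^kxt)^m=\sum_{m=1}^\infty\frac{zx^m}{p^m-z}\,t^m.
$$
Shifting the summation index gives
$$
f(q^n)=\sum_{k=1}^\infty\frac{xz^k}{p^{k+n}-x}
=z^{-n}\biggl(\ell_p(x,z)-\sum_{k=1}^n\frac{xz^k}{p^k-x}\biggr).
$$
Hence, for $n\ge1$, the number $d_nf(q^n)$ is a polynomial in $\ell_p(x,z)$, $x$ and $1/z$ with integer coefficients,
of degree at most $n$ in each of the three.

Assume that $\ell_p(x,z)$ is rational. Then \eqref{intf} holds with $C$ the product of the denominators of these three numbers.
Take $r=1/|x|$, choose $s$ as in \eqref{small}, and let $g$ be given by Lemma~\ref{lem1}.
The function $g$ is meromorphic in $\mathbb C$, holomorphic on $|t|\le r$, and satisfies \eqref{intg}.
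By Lemma~\ref{lem2}, one of the meromorphic functions $\Delta^kg$ vanishes on the disc, hence everywhere.

On the other hand, $f$ has infinitely many poles while $A(1/t)$ has finitely many zeros, so $g$ has poles.
Let $t_0\ne0$ be one of least modulus. Then $g(qt)$ is holomorphic for $|t|<|pt_0|$,
so $t_0$ is a pole of least modulus of $\Delta g$ as well.
By induction, every $\Delta^kg$ has a pole at $t_0$. This is a contradiction.
\end{proof}

The origin of the operator is easy to explain. With the $q$-exponential $E(t)=\prod_{j\ge1}(1-q^jxt)$ we have
$$
\Delta(Eh)(t)=\eps pE(t)\,\frac{h(t)-h(qt)}t,
$$
so $\Delta$ is a multiple of Jackson's $q$-derivative conjugated by~$E$.
This particular factor is chosen because it interpolates the denominators: $d_n=p^{n(n+1)/2}E(1)/E(q^n)$.

\section{Hypergeometric series}
\label{s5}

In this section the lemmas are used with $x=1$, so that $d_n=\prod_{j=1}^n(p^j-1)$.

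\begin{proof}[Proof of Theorem~\textup{\ref{th2}}]
The function
$$
f(t)=\sum_{n=0}^\infty(-pzt)^n\prod_{k=1}^n\frac{p^k-t}{(p^k-at)(p^k-bt)}=1-zt+\dotsb
$$
is meromorphic in $\mathbb C$ and holomorphic at $0$ and at all $q^n$, $n\ge0$.
It has rational Taylor coefficients, takes the value $f(1)=\cF_p(a,b,z)$, and satisfies
\begin{equation}
(p-at)(p-bt)\bigl(f(t)-1\bigr)=-pzt(p-t)f(qt).
\label{fe}
\end{equation}

We first check that $f$ is not a rational function. Suppose that it is.
If it had a pole, we could take one, $t_0$, of largest modulus.
Since $t_0\ne0,1$, the right-hand side of \eqref{fe} would have a pole at $pt_0$, where the left-hand side is holomorphic.
So $f$ is a polynomial, and its degree $m$ is positive because $z\ne0$.
Comparing the coefficients of $t^{m+2}$ in \eqref{fe} gives $z=p^{m-1}ab$, which is excluded.

Next, setting $t=q^n$ in \eqref{fe} we obtain
$$
d_{n+1}f(q^{n+1})=-\frac{(p^{n+1}-a)(p^{n+1}-b)}{pz}\bigl(d_nf(q^n)-d_n\bigr).
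$$
Assume that $f(1)$ is rational. Then \eqref{intf} holds with $C$ the product of the denominators of $f(1)$, $a$, $b$ and $1/(pz)$.
Choose $r>0$ such that $f$ is holomorphic on $|t|\le r$, then $s$ as in \eqref{small} and $g$ as in Lemma~\ref{lem1}.
By \eqref{intg} and Lemma~\ref{lem2}, we have $\Delta^kg=0$ for some~$k$.

However, $g=\alpha f+\beta$ with rational functions $\alpha\ne0$ and $\beta$.
By \eqref{fe}, the function $\Delta g$ has the same form, with $\alpha$ replaced by
$$
\frac\eps t\biggl(p\alpha(t)+\frac{(p-at)(p-bt)}{pzt}\,\alpha(qt)\biggr).
$$
This is again nonzero, since the two terms have different orders at $t=0$.
Iterating, we see that $\Delta^kg=0$ would make $f$ a rational function, a contradiction.
\end{proof}

\section{Related questions}
\label{s6}

Our proof is qualitative. As it stands, it yields neither an irrationality measure nor the extension to certain non-integral $p$,
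two refinements that are mentioned, but not carried out, in \cite[Section~2]{Zu16}.
Both seem to call for letting $s$ grow and keeping track of the size of the polynomials in Lemma~\ref{lem1}.

It also matters that $d_{n+1}/d_n$ is linear in $p^n$. For the series
$$
\sum_{n=1}^\infty\frac{p^nz^n}{(p^n-x)(p^n-y)}
$$
proposed in \cite[Section~6]{Zu16}, the corresponding quotient is quadratic.
The analogue of $\Delta$ then involves division by $t^2$ and in general creates a pole at the origin.
We do not know whether the descent can be adapted to this situation.

\begin{thebibliography}{99}

\bibitem{AKV01}
\textsc{M.~Amou}, \textsc{M.~Katsurada} and \textsc{K.~V\"a\"an\"anen},
Arithmetical properties of the values of functions satisfying certain functional equations of Poincar\'e,
\emph{Acta Arith.} \textbf{99} (2001), 389--407.

\bibitem{Be88}
\textsc{J.-P.~B\'ezivin},
Ind\'ependance lin\'eaire des valeurs des solutions transcendantes de certaines \'equations fonctionnelles,
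\emph{Manuscripta Math.} \textbf{61} (1988), 103--129.

\bibitem{Bo91}
\textsc{P.~Borwein},
On the irrationality of $\sum1/(q^n+r)$,
\emph{J. Number Theory} \textbf{37} (1991), 253--259.

\bibitem{Bo92}
\textsc{P.~Borwein},
On the irrationality of certain series,
\emph{Math. Proc. Cambridge Philos. Soc.} \textbf{112} (1992), 141--146.

\bibitem{BV94}
\textsc{P.~Bundschuh} and \textsc{K.~V\"a\"an\"anen},
Arithmetical investigations of a certain infinite product,
\emph{Compositio Math.} \textbf{91} (1994), 175--199.

\bibitem{BZ08}
\textsc{P.~Bundschuh} and \textsc{W.~Zudilin},
Rational approximations to a $q$-analogue of $\pi$ and some other $q$-series,
in \emph{Diophantine Approximation}, Dev. Math. \textbf{16} (Springer, Vienna, 2008), 123--139.

\bibitem{CS09}
\textsc{J.~Coussement} and \textsc{C.~Smet},
Irrationality proof of certain Lambert series using little $q$-Jacobi polynomials,
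\texttt{arXiv:math/0701345} (2007).

\bibitem{Er48}
\textsc{P.~Erd\H os},
On arithmetical properties of Lambert series,
\emph{J. Indian Math. Soc. (N.S.)} \textbf{12} (1948), 63--66.

\bibitem{Ge33}
\textsc{A.\,O.~Gel'fond},
Sur les fonctions enti\`eres qui prennent des valeurs enti\`eres dans les points $\beta^n$ (in Russian),
\emph{Mat. Sb.} \textbf{40} (1933), 42--47.

\bibitem{KY26}
\textsc{J.~Koizumi} and \textsc{A.~Yokoi},
Ap\'ery-type approximations and irrationality measures for certain $q$-series,
\texttt{arXiv:2608.26918} (2026).

\bibitem{KRVZ09}
\textsc{C.~Krattenthaler}, \textsc{I.~Rochev}, \textsc{K.~V\"a\"an\"anen} and \textsc{W.~Zudilin},
On the non-quadraticity of values of the $q$-exponential function and related $q$-series,
\emph{Acta Arith.} \textbf{136} (2009), 243--269.

\bibitem{Po15}
\textsc{G.~P\'olya},
\"Uber ganzwertige ganze Funktionen,
\emph{Rend. Circ. Mat. Palermo} \textbf{40} (1915), 1--16.

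\bibitem{Ro10}
\textsc{I.~Rochev},
New linear independence measures for values of $q$-hypergeometric series,
\texttt{arXiv:1006.5413} (2010).

\bibitem{Zu16}
\textsc{W.~Zudilin},
On the irrationality of generalized $q$-logarithm,
\emph{Res. Number Theory} \textbf{2} (2016); \texttt{arXiv:1601.02688}.

\end{thebibliography}

\end{document}
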